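\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vl}{\underline{v}}
\newcommand{\vh}{\bar{v}}
\newcommand{\el}{\underline{\eta}}

\title{Trials at Every Horizon:\\ Feigned Experience, Upgrades and Refunds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller who knows the quality of a match sells an experience good to a buyer who learns it through use. Gan and Wu (2023) prove that trials are optimal when values are regular and the horizon exceeds a bound, which is infinite if values can be near zero. We solve their design problem for every horizon, every value density and every weight on the two seller types. A trial is optimal in all environments if and only if the relative weight on the low type lies between zero and that type's prior odds. At other weights, a buyer who feigns a good experience can constrain the design. The optimal mechanism still begins with full access, but it may also buy service back from buyers with low values. We compute its value by ironing and determine exactly when it uses refunds.
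\end{abstract}

\section{Introduction}

A software vendor who knows that her product suits a client can let the product make its own case. She offers a trial and charges for the rest of the subscription once the client has seen results. But she cannot observe those results. After a short trial, a client who has seen nothing may still be optimistic enough to want the offer meant for convinced clients. Should the vendor still offer a trial, and if not, what replaces it?

We study this question in the model of Gan and Wu (2023). The seller knows whether the match is good. The buyer learns this, and his own value, when a Poisson reward arrives. Their main theorem shows that trials maximize weighted sums of the payoffs of the two seller types. It requires a regular value distribution and a horizon so long that an unconvinced buyer ends the trial valuing the service below every convinced buyer. No horizon is long enough if the lowest value is zero. The natural conjecture is that trials remain optimal without these hypotheses.

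Theorem \ref{thm:trial} and Corollary \ref{cor:range} settle this conjecture. It is true for all weights between the one that counts only the high type and the one given by the prior. For every other weight it is false, at every prior and even for regular distributions. We also give a necessary and sufficient condition for the trial of Gan and Wu to be optimal.

Theorem \ref{thm:general} then solves the problem at all parameters. An optimal mechanism gives an unconvinced buyer full access up to a deadline. A buyer who reports a reward may buy more service or sell back what remains of his trial. Theorem \ref{thm:form} identifies the threshold at which such refunds appear. Below it the mechanism is an ordinary trial if values are regular.

The proofs rest on one observation. A buyer can invent a reward at a random time, distributed exactly like a real one. If the match is bad, his reports then look like those of an honest buyer facing a high-type seller who claims to be low. Any payment that punishes the first lie rewards the second. This yields one inequality, which turns out to summarize all the incentive constraints of the uninformed buyer and the high-type seller. With a multiplier on that inequality, the problem separates across dates of service.

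Sections \ref{sec:model} and \ref{sec:bench} recall the model and the known result. Section \ref{sec:mech} determines when trials are optimal, Section \ref{sec:refunds} gives the general solution, and Section \ref{sec:ext} treats random mechanisms.

\subsection{Literature}

The closest paper is Gan and Wu (2023), which builds on the informed principal problem of Myerson (1983) and its application to selling by Koessler and Skreta (2016). The model, the trial parameters and the relaxed problem in Section \ref{sec:proof1} are due to Gan and Wu. Our contribution concerns the constraints that their relaxation drops. Belief gaps and privately observed news also drive the contracts in Chen, Ishida and Suen (2025) and Li (2026), in different environments.

Making the buyer's payment depend on the seller's correlated report follows Cr\'emer and McLean (1988). That budget balance limits this device when two players' deviations look alike is familiar from Rahman and Obara (2010). Refunds screen ex-ante information in Courty and Li (2000). Here the buyer has no such information, and refunds instead make a feigned report costly.

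Our ironing descends from Myerson (1981) and especially from the FedEx problem of Fiat, Goldner, Karlin and Koutsoupias (2016). They handle a one-directional incentive constraint by repeatedly taking concave envelopes of revenue curves in price space; see also Saxena, Schvartzman and Weinberg (2018). We adapt that idea to a continuum of report times and to service that can be both bought and sold back.

\section{Baseline Model}\label{sec:model}

\paragraph{General Setting}
Time runs over $[0,T]$ and the match is $\theta\in\{H,L\}$. The seller sets the buyer's access $I\in[0,1]$ at each instant. Rewards arrive at rate $\lambda I$ if $\theta=H$ and never if $\theta=L$. We rescale time so that $\lambda=1$.

\paragraph{Outcomes and Payoffs}
Each reward is worth $v$ to the buyer. His payoff is the sum of his rewards less his payments, and the seller's payoff is the payments. There is no discounting.

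\paragraph{Beliefs and Information}
The seller knows $\theta$. The buyer assigns probability $\mu_0\in(0,1)$ to $H$, with odds $\ell=\mu_0/(1-\mu_0)$. The value $v$ is independent of $\theta$. Its distribution $F$ has a density $f$, support $V=[\vl,\vh]\subset[0,\infty)$ and mean $1$. The buyer privately observes rewards and learns $v$ from the first one. We call $F$ \emph{regular} if $v-(1-F(v))/f(v)$ is strictly increasing. Regularity is assumed only where stated, and $T>0$ is arbitrary.

\paragraph{Mechanism}
The seller privately reports $\theta$ at time $0$. The buyer may report one reward, with its size, at any later time. Access and cumulative payments are deterministic measurable functions of the reports, and expected payments are finite. The buyer observes access and payments and may quit at any time. A mechanism is \emph{IC-IR} if truthful reporting is optimal for both parties, and the buyer and both seller types have nonnegative ex-ante payoffs. Writing $\pi_\theta$ for the payoff of type $\theta$, we fix $w_L\in\mathbb R$ and solve
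\begin{equation}\label{eq:problem}
\max\ w_L\pi_L+\pi_H\quad\text{over IC-IR mechanisms.}
\end{equation}
Throughout, $\kappa=\mu_0(1+w_L)_+$, $u_p(v)=(v-p)_+$ and $z=e^{-t}$. Statements about outcomes hold up to null sets.

\section{Long-Horizon Benchmark}\label{sec:bench}

\begin{definition}
A mechanism is a \emph{trial} $(t_0,p)$ if, under truthful reporting in state $H$, the buyer pays a fee and has full access until $t_0$. He obtains the remaining service, at price $p(T-t_0)$, exactly when he has received a reward $v\ge p$ by then. The trial is \emph{simple} if it ignores the seller's report.
\end{definition}

Simple trials are the trial mechanisms of Gan and Wu. As in their notion of outcome-uniqueness, we compare mechanisms by their outcomes, here the total access and total payment after each history. For $\kappa\le1$, define
\[
g(p)=p(1-F(p))+\kappa\,\E u_p,\qquad \pi_0=\max_{p\in V}g(p),
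\]
and let $v_0$ be a maximizer. Let $t^*>0$ maximize the strictly concave function
\begin{equation}\label{eq:relaxed}
\kappa t+\pi_0(T-t)(1-e^{-t}),\qquad t\in[0,T].
\end{equation}

Theorem 1 of Gan and Wu (2023) assumes that $w_L\le(1-\mu_0)/\mu_0$, that $F$ is regular, and that
\begin{equation}\label{eq:horizon}
T\ge\frac{2(\mu_0-\vl)}{(1-\mu_0)\vl}.
\end{equation}
It concludes that the simple trial $(t^*,v_0)$ solves \eqref{eq:problem}, uniquely in outcome given its fee. Their proof ignores false reports by an uninformed buyer and then uses \eqref{eq:horizon} to show that such reports do not pay. Our proofs do not use their theorem.

\section{Dynamic Mechanisms}\label{sec:mech}

\subsection{Uninformed Buyer Deviation}

Fix a mechanism and the seller's report $H$. Let $t_0$ be the total access of a buyer who never reports. Date each report by the access received before it, so that the first reward has density $z=e^{-t}$ on $[0,t_0]$. Relative to silence, reporting $v$ at $t$ brings extra access $y_t(v)$ for an extra payment $\Delta_t(v)$. The rent is $r_t(v)=vy_t(v)-\Delta_t(v)$. Incentive compatibility makes the rents a schedule in the following sense, with $y_t=r_t'$.

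\begin{definition}
A \emph{schedule} of length $t_0\in[0,T]$ is a family $r=(r_t)_{0<t\le t_0}$ of nonnegative convex functions on $V$, nonincreasing in $t$, such that $\int_0^{t_0}\E r_t\,dt<\infty$ and
\[
-(t_0-t)\le r_t'\le T-t_0.
\]
\end{definition}

A positive slope is an \emph{upgrade}. A negative slope is a \emph{cancellation} of part of the initial service for a refund. The trial $(t_0,p)$ has $r_t=(T-t_0)u_p$. Since $\E r_t$ is nonnegative and nonincreasing, every bounded function $q$ satisfies
\begin{equation}\label{eq:rent}
\int_0^{t_0}q(t)\,\E r_t\,dt\ge0\quad\text{if}\quad\int_0^tq\ge0\ \text{ for all } t\le t_0.
\end{equation}
In state $H$, the expected surplus and the expected extra payment are
\[
S=t_0+\int_0^{t_0}z\,\E[vr_t']\,dt,\qquad R=\int_0^{t_0}z\,\E[vr_t'-r_t]\,dt.
\]

Now let the buyer \emph{feign}. He draws an independent unit exponential clock and an independent $v'\sim F$. If his cumulative access reaches the clock before any reward, he acts as though a reward of size $v'$ had just arrived. Otherwise he is truthful. In state $H$, real and feigned reports each have density $z^2$. A feigned report is worth $\E[y_t-\Delta_t]$, because the true value has mean $1$. His gain over truthful reporting in state $H$ is therefore
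\[
\Gamma=\int_0^{t_0}z\,\E\big[z(1-v)r_t'+(2z-1)r_t\big]\,dt.
\]

\subsection{IC-IR Mechanisms}

These three numbers determine the whole payoff set. Call a mechanism \emph{front-loaded} if, after the report $H$, a silent buyer has full access until $t_0$ and none afterwards.

\begin{proposition}\label{prop:set}
Let $\pi_L,\pi_H\ge0$ and $d=\pi_H-\pi_L$. Every IC-IR mechanism with these payoffs induces a schedule such that
\begin{equation}\label{eq:set}
\ell\,\Gamma\le d\le R,\qquad \pi_L\le\mu_0(S-d).
\end{equation}
Conversely, any schedule satisfying \eqref{eq:set} is induced by a front-loaded IC-IR mechanism with these payoffs. If for almost every $t$ the slope $r_t'$ equals $T-t_0$ with positive probability, every mechanism inducing $r$ is front-loaded.
\end{proposition}

For $w_L\ge-1$, the objective $(1+w_L)\pi_L+d$ is at most $\kappa S+(1-\kappa)d$. Equality holds when $\pi_L=\mu_0(S-d)$, and the appendix shows that both payoffs are then nonnegative. For $w_L<-1$, the objective is at most $d$, with equality when $\pi_L=0$. So we take $d=R$ if $\kappa\le1$ and $d=\ell\Gamma$ otherwise. With $\el=(\kappa-1)_+$, problem \eqref{eq:problem} becomes
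\begin{equation}\label{eq:P}
\max_{t_0,\,r}\ J:=\kappa S+(1-\kappa)_+R-\el\,\ell\,\Gamma\quad\text{subject to}\quad \sigma:=R-\ell\,\Gamma\ge0.
\end{equation}

\begin{theorem}\label{thm:trial}
Let $w_L\le(1-\mu_0)/\mu_0$. Write $z^*=e^{-t^*}$ and $m=\E[v\mid v\ge v_0]$.
\begin{enumerate}
\item[(a)] If $\pi_0\ge\mu_0$, a simple trial $(t^*,v_0)$ is optimal. This covers every $F$ and $T$ when $w_L\ge0$.
\item[(b)] A trial $(t^*,v_0)$ is optimal if and only if $t^*=T$ or
\begin{equation}\label{eq:star}
v_0\ge\ell\Big[z^*(1-v_0)-\tfrac12(1-z^*)(m-1)\Big].
\end{equation}
In that case, if $v_0$ is the only maximizer of $g$, every optimal mechanism is such a trial.
\item[(c)] If $\vl=0$, $v_0$ is the only maximizer of $g$, and the condition in (b) fails, then no trial of any length or price is optimal.
\end{enumerate}
\end{theorem}

Since $\pi_0\ge\max_pp(1-F(p))$, part (a) also covers all negative weights when the prior is at most the static monopoly revenue. The range of weights in (a) is sharp at every prior.

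\begin{corollary}\label{cor:range}
Fix $\mu_0$ and $w_L$. Some trial is optimal for every $F$ and $T$ if and only if $0\le w_L\le(1-\mu_0)/\mu_0$. The same equivalence holds if only regular $F$ are considered.
\end{corollary}

\paragraph{Example}
Let $v$ be uniform on $[0,2]$, so that \eqref{eq:horizon} never holds. With $x=1-\kappa$, we have $v_0=2x/(1+x)$, $\pi_0=1/(1+x)$ and $m-1=v_0/2$. If $t^*<T$, the first-order condition gives $z^*<1-\kappa/\pi_0=x^2$. The bracket in \eqref{eq:star} is then at most $-x(1-x)^2/(2+2x)\le0$. So the trial $(t^*,v_0)$ is optimal for every prior, horizon and $\kappa\le1$.

In contrast, take the regular distribution $F(v)=4v^2/9$ on $[0,3/2]$, with $w_L=-1$ and $T=1+\ln2$. Then $v_0=\sqrt3/2$, $z^*=1/2$ and $m=3/2-\sqrt3/6$. The bracket equals $(9-5\sqrt3)/24>0.014$. At $\mu_0=0.99$, no trial is optimal.

\subsection{Proof of Theorem \ref{thm:trial}}\label{sec:proof1}

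\subsubsection{Relaxed Problem}
Drop the constraint in \eqref{eq:P}. The objective is
\[
J=\kappa t_0+\int_0^{t_0}z\,\E[vr_t'-(1-\kappa)r_t]\,dt.
\]
Write $r_t=r_t^-+\int u_p\,d\nu_t(p)$, where $r^-_t\ge0$ is nonincreasing in $v$ and $\nu_t$ is a measure on $V$ of mass $T-t_0$. Unused mass sits at $\vh$, where $u_p=0$. The term $r_t^-$ contributes at most zero to the expectation, and $u_p$ contributes $g(p)$. Hence $J$ is at most \eqref{eq:relaxed} evaluated at $t_0$, and the trial $(t^*,v_0)$ solves the relaxed problem.

If $\kappa<1$ and $v_0$ is unique, equality forces $t_0=t^*$ and $r_t=(T-t^*)u_{v_0}$. The mechanism is then front-loaded by Proposition \ref{prop:set}. If $\kappa=1$, equality forces $t_0=t^*=T$ and $r_t'=0$. Then $\Gamma\ge0$ by \eqref{eq:rent}, while $R<0$ unless $r=0$. So $\sigma\ge0$ forces $r=0$.

\subsubsection{Feasibility}
For the trial $(t,p)$ with $p<\vh$, direct integration gives
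\begin{equation}\label{eq:sigma}
\sigma=(T-t)(1-z)(1-F(p))\Big\{p-\ell\Big[z(1-p)-\tfrac12(1-z)\big(\E[v\mid v\ge p]-1\big)\Big]\Big\}.
\end{equation}
Together with the previous step, this proves (b).

For (a), consider the simple trial. An informed buyer faces a posted price. An uninformed buyer gains nothing by accepting it before $t^*$, and at $t^*$ he values a unit of service at $\ell z^*/(1+\ell z^*)$. So the trial is incentive compatible if $t^*=T$ or $v_0\ge\ell z^*(1-v_0)$.

Suppose that $t^*<T$, so that $\kappa<1$, and that $v_0<1$. The first-order condition for $t^*$ gives $z^*\pi_0<\pi_0-\kappa$. Also
\[
\pi_0=(1-\kappa)v_0(1-F(v_0))+\kappa\,\E[v\mathbf 1_{v\ge v_0}]\le(1-\kappa)v_0+\kappa.
\]
Therefore, if $\pi_0\ge\mu_0$,
\[
\frac{v_0}{1-v_0}\ge\frac{\pi_0-\kappa}{1-\pi_0}\ge\frac{z^*\pi_0}{1-\pi_0}\ge\ell z^*.
\]
Finally, $\pi_0\ge g(\vl)\ge\kappa$, and $\kappa\ge\mu_0$ when $w_L\ge0$. This proves (a).

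\subsubsection{Improving on Trials}
For (c), suppose that a trial $(t_0,p)$ is optimal. Then $t_0>0$, since a trial with price in $(1,\vh)$ is feasible and has $J>0$. If $t_0=T$, set $p=v_0$. By (b), $(t_0,p)\ne(t^*,v_0)$.

If $p\neq v_0$, move a fraction $\epsilon$ of the upgrade to the price $v_0$. Otherwise move the length by $\epsilon$ toward $t^*$. For small $\epsilon$, either change raises $J$ by at least $j\epsilon$ and lowers $\sigma$ by at most $j'\epsilon$, for constants $j,j'>0$.

Now add $\delta h$ to $r_t$ for $t\le t_0/2$, where $h=(k-v)_+$. The result is a schedule if $\epsilon,\delta\le t_0/4$. We have $\E[vh'-h]=-kF(k)$ and
\[
\E[z(1-v)h'+(2z-1)h]\le-z(1-k)F(k)+kF(k).
\]
So for small $k>0$, the addition raises $\sigma$ by at least $j''\delta F(k)$, with $j''>0$ independent of $k$. It lowers $J$ by at most $k\delta F(k)$. Fix a small $k<jj''/j'$, which has $F(k)>0$ because $\vl=0$, and set $\delta F(k)=j'\epsilon/j''$. For small $\epsilon$ the new schedule is feasible and strictly better, a contradiction. \qed

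\section{Upgrades and Refunds}\label{sec:refunds}

We now solve \eqref{eq:P} for all parameters. For $\eta\ge\el$, put
\[
\beta=\frac{\ell\eta}{1+\eta},\qquad\gamma=1-\frac{\kappa}{1+\eta}\in[0,1],\qquad b_z(v)=v+\beta z(v-1),\qquad c_z=\gamma-\beta+2\beta z.
\]
With $\phi_z(h)=\E[b_z(v)h'(v)-c_zh(v)]$, the Lagrangian is
\[
J+(\eta-\el)\sigma=\kappa t_0+(1+\eta)\mathcal L(r),\qquad\mathcal L(r)=\int_0^{t_0}z\,\phi_z(r_t)\,dt.
\]
Here $b_z(v)$ is the shadow value of serving a buyer who reports $v$, and $c_z$ is the shadow cost of his rent. Summing over reports up to $t$ gives a revenue curve and a total cost of rent,
\[
G(t,p)=\int_z^1\phi_s(u_p)\,ds,\qquad C(t)=\int_z^1c_s\,ds=(1-z)(\gamma+\beta z)\ge0.
\]

\begin{definition}
A function $W$ on $[0,T]\times V$ is a \emph{majorant} if $W(0,\cdot)=0$, each $W(t,\cdot)$ is concave with slopes in $[0,C(t)]$, and $W(t,p)-G(t,p)$ is nondecreasing in $t$.
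\end{definition}

There is a least majorant $W$, by Lemma \ref{lem:iron} below. Informally, one adds the revenue curve of each successive report time and takes a concave envelope after every addition. Define
\[
A(t)=W(t,\vh),\qquad B(t)=W(t,\vl)-G(t,\vl).
\]
These functions depend on $\eta$ but not on $t_0$ or $T$. The number $A(t)$ is the value of an extra unit of service offered to buyers who report by $t$. The number $B(t)$ is the value of offering to buy a unit back from them.

\begin{theorem}\label{thm:general}
For every $F$, $T$, $\mu_0$ and $w_L$, problem \eqref{eq:problem} has a solution, and its value is
\[
\max_{0<t_0\le T}\ \min_{\eta\ge\el}\ \Lambda(t_0,\eta),\qquad
\Lambda(t_0,\eta)=\kappa t_0+(1+\eta)\Big[(T-t_0)A(t_0)+\int_0^{t_0}B(t)\,dt\Big].
\]
Every optimal mechanism is front-loaded, and its length is a maximizer $t_0$. Given such a $t_0$ and a minimizer $\eta$, a schedule is optimal if and only if it maximizes $\mathcal L$, $\sigma\ge0$, and $(\eta-\el)\sigma=0$.
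\end{theorem}

The form of the solution depends on whether the shadow value $b_z(v)$ is ever negative. This happens exactly when $\beta$ exceeds
\[
\beta^*=\vl/(1-\vl).
\]
Let $k_z=\vl$ if $\beta z\le\beta^*$. Otherwise, for log-concave $F$ and $c_z\ge0$, let $k_z$ be the point at which the increasing function $b_z(v)+c_zF(v)/f(v)$ changes sign. A \emph{trial with refunds} is a schedule of the form
\begin{equation}\label{eq:refund}
r_t(v)=(T-t_0)\big(\max\{v,k_z\}-p\big)_++(t_0-t)(k_z-v)_+.
\end{equation}
A buyer with $v\ge\max\{p,k_z\}$ upgrades at the unit price $p$. A buyer with $v<k_z$ cancels the rest of the trial and receives $k_z(t_0-t)+(T-t_0)(k_z-p)_+$. Everyone else finishes the trial and leaves.

\begin{theorem}\label{thm:form}
Take an optimal mechanism, its length $t_0$, and a minimizer $\eta$ of $\Lambda(t_0,\cdot)$.
\begin{enumerate}
\item[(a)] If $0<\beta\le\beta^*$, the mechanism offers only upgrades, on terms that do not depend on the report time. Some optimal mechanism offers at most two upgrade options.
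\item[(b)] If $\beta>\beta^*$, there are $\epsilon>0$ and $w>\vl$ such that a buyer who reports $v<w$ before time $\epsilon$ cancels all his remaining service for a refund.
\item[(c)] If $F$ is regular, the mechanism is a trial if and only if $\beta\le\beta^*$.
\item[(d)] If $F$ is log-concave and $\beta^*<\beta<\gamma+2\beta^*$, some convex combination of two trials with refunds, differing only in $p$, is optimal.
\end{enumerate}
\end{theorem}

The upper bound in (d) holds automatically if $\kappa<1$ and $\mu_0\le(1+\vl)/2$, since then $\beta-\gamma<(\ell-1)_+\le2\beta^*$.

To see why refunds help, note that a buyer who has learned that $v$ is low loses little by cancelling. A buyer who only pretends to have learned this gives up service worth $1$ per unit in state $H$. Refunds thus make feigning costly.

\subsection{Proof of Theorem \ref{thm:general}}

The main step is to maximize the Lagrangian. Write $\Phi_t=z\phi_z$, and let $\mathcal K$ be the set of nonnegative convex functions on $V$ with slopes in $[0,1]$.

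\begin{lemma}\label{lem:iron}
The least majorant exists. For $t>0$, $W(t,p)$ is the supremum of $\int_0^t\Phi_s(r_s)\,ds$ over integrable nonincreasing families $(r_s)_{0<s\le t}$ in $\mathcal K$ with $r_t\ge u_p$. Over schedules of length $t_0$,
\[
\sup_r\mathcal L(r)=(T-t_0)A(t_0)+\int_0^{t_0}B(t)\,dt.
\]
\end{lemma}

\begin{proof}
\emph{The supremum is a majorant.} Call it $W^*$, with $W^*(0,\cdot)=0$. It is finite by \eqref{eq:rent} and nondecreasing in $p$. It is concave in $p$, because families can be mixed and $u_p$ is convex in $p$. Adding the constant $p'-p>0$ turns a family for $p'$ into one for $p$, at cost $C(t)(p'-p)$. This gives the slope bound. Extending a family by $u_p$ at later times shows that $W^*-G$ is nondecreasing in $t$.

\emph{Every majorant gives an upper bound.} Let $W$ be any majorant and $D=W-G$. For Lipschitz $h$, set
\[
M_t(h)=C(t)h(\vl)+\int_VW_p(t,p)h'(p)\,dp.
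\]
Integration by parts shows that $M_t(h)\ge0$ when $h\ge0$, since $W_p$ is nonincreasing with values in $[0,C(t)]$. Expanding $h(v)=h(\vl)+\int h'(p)\mathbf 1_{v>p}\,dp$ gives
\[
\int_0^t\Phi_s(h)\,ds+M_t(h)=\int_VD_p(t,p)h'(p)\,dp.
\]
Take $0=s_0<\dots<s_n$ and convex functions $h_1\ge\dots\ge h_n$, where $h_i$ has slopes in $[-Q_i,K_i]$. Let $N_i=D(s_i,\cdot)-D(s_{i-1},\cdot)\ge0$. A second integration by parts gives $\int N_i'h_i'\le K_iN_i(\vh)+Q_iN_i(\vl)$. Summing, and using $M_0=0$ and $M_{s_i}(h_i-h_{i+1})\ge0$, we get
\begin{equation}\label{eq:verify}
\sum_i\int_{s_{i-1}}^{s_i}\Phi_s(h_i)\,ds\le\sum_i\big[K_iN_i(\vh)+Q_iN_i(\vl)\big]-M_{s_n}(h_n).
\end{equation}
We apply this with $h_i=r_{s_i}$ and let the mesh tend to zero. The step approximations lie below $r_s$ and converge to it for all but countably many $s$. By convexity their slopes converge almost everywhere. So the left side tends to $\int\Phi_s(r_s)\,ds$ by dominated convergence.

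For a family in the definition of $W^*(t,p)$, take $K_i=1$ and $Q_i=0$. As $G(t,\vh)=0$, the right side is at most $W(t,\vh)-M_t(u_p)=W(t,p)$. Hence $W^*$ is the least majorant. For a schedule, take $W=W^*$, $K_i=T-t_0$ and $Q_i=t_0-s_i$. The right side is then at most $(T-t_0)A(t_0)+\int_0^{t_0}B$.

\emph{The bound is tight.} Fix a partition of $[0,t_0]$. Choose a nearly optimal family $r^A$ for $W(t_0,\vh)$ and nearly optimal families $r^i$ for $W(s_i,\vl)$, $0<i<n$. Then
\[
r_t=(T-t_0)\,r^A_t+\sum_{i<n:\ s_i\ge t}(s_{i+1}-s_i)\,(r^i_t-u_{\vl})
\]
is a schedule. Its value is arbitrarily close to $(T-t_0)A(t_0)+\sum_i(s_{i+1}-s_i)B(s_i)$. Since $B$ is monotone, refining the partition finishes the proof.
\end{proof}

The other two steps are proved in the appendix.

\begin{lemma}\label{lem:exist}
Problem \eqref{eq:P} has a solution, and every solution has $t_0>0$. For each $t_0>0$, the supremum of $J$ subject to $\sigma\ge0$ equals $\min_{\eta\ge\el}\sup_r[J+(\eta-\el)\sigma]$.
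\end{lemma}

\begin{lemma}\label{lem:ends}
Let $r$ maximize $\mathcal L$. For almost every $t$, $r_t'=T-t_0$ on an interval ending at $\vh$. If $\beta>\beta^*$, there are $\epsilon>0$ and $w>\vl$ such that $r_t'(v)=-(t_0-t)$ for almost all $t<\epsilon$ and $v<w$.
\end{lemma}

Lemmas \ref{lem:iron} and \ref{lem:exist} give the value in Theorem \ref{thm:general}. The optimality conditions are complementary slackness. Front-loading follows from Lemma \ref{lem:ends} and Proposition \ref{prop:set}. \qed

\section{Extensions and Discussion}\label{sec:ext}

\subsection{Random Mechanisms}
Let the seller's report select a lottery over mechanisms, with any rule for disclosing the draw to the buyer. The effect is to exchange the order of optimization.

\begin{proposition}\label{prop:random}
Over random IC-IR mechanisms, the supremum of $w_L\pi_L+\pi_H$ is $\min_{\eta\ge\el}\sup_{t_0}\Lambda(t_0,\eta)$. In particular, the optimal trials of Theorem \ref{thm:trial}(a) and (b) remain optimal.
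\end{proposition}

\subsection{Discussion}

\paragraph{Closed Forms}
Theorem \ref{thm:general} holds at all parameters. Outside the cases of Theorem \ref{thm:form}(a), (c) and (d), it describes the optimal terms through the ironed curve $W$, and we do not give a closed form.

\paragraph{The Seller's Report}
The trials in Theorem \ref{thm:trial}(a) ignore the seller's report. The other optimal mechanisms may use it to set the payment after a reward is claimed in state $L$, which never happens on path. We do not solve the problem in which such payments are prohibited, nor do we revisit the equilibrium refinements of Gan and Wu.

\appendix
\section{Omitted Proofs}

\subsection{Omitted Proofs for Section \ref{sec:mech}}

\begin{proof}[Proof of Proposition \ref{prop:set}]
\emph{Necessity.} After the report $H$, let $\tau(t)\ge t$ be the first calendar time at which a silent buyer has received $t$ units of access. Define $y_t$ and $\Delta_t$ from reports made at $\tau(t)$. Then
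\[
-(t_0-t)\le y_t\le T-t_0-(\tau(t)-t).
\]
If the bound $T-t_0$ is reached for almost every $t$, then $\tau(t)=t$ and the mechanism is front-loaded.

An informed buyer can stay silent or report any $v'$ at any $t'\ge t$. So $r_t\ge0$ and $r_t(v)\ge vy_{t'}(v')-\Delta_{t'}(v')$. Thus $r$ is a schedule, and $y_t=r_t'$ almost everywhere.

A silent buyer pays $\pi_H-R$ after the report $H$. The low type can obtain this amount by lying, so $d\le R$. The buyer's participation constraint is $\mu_0(S-\pi_H)\ge(1-\mu_0)\pi_L$, which is the last inequality in \eqref{eq:set}.

Let $\hat\pi\le\pi_H$ be the high type's payoff from reporting $L$. A feigning buyer in state $L$ behaves, in distribution, like a truthful buyer facing that lie. This is so even if access or payments reveal the seller's report. He therefore expects to pay $\hat\pi$ in state $L$. Feigning must be unprofitable, so $\mu_0\Gamma+(1-\mu_0)(\pi_L-\hat\pi)\le0$. Hence $\ell\Gamma\le d$.

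\emph{Sufficiency.} Let $y_t$ be the right derivative of $r_t$, or the left derivative at $\vh$, and put $\Delta_t=vy_t-r_t$. Under both seller reports, give a silent buyer full access until $t_0$ and none afterwards. After a report $(v,t)$ with $t\le t_0$, provide $t_0-t+y_t(v)\in[0,T-t]$ further units. Ignore later reports.

The total payment of a silent buyer is $\pi_H-R$ after $H$ and $\pi_L$ after $L$. A report $(v,t)$ adds $\Delta_t(v)$ after $H$. After $L$, it adds
\[
\Delta^L_t(v)=\ell\Big[z\big(y_t(v)-\Delta_t(v)\big)-\int_t^{t_0}e^{-s}\,\E r_s\,ds\Big].
\]
Collect these payments through deposits, one at time $0$ and one at the report. Make the deposits independent of the seller's report and large enough to cover either case, and return the excess at $T$. Then payments reveal nothing before $T$. Continuation payoffs after a deposit are nonnegative, and quitting at the moment of a report is no better than silence.

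An informed buyer knows that $\theta=H$. He is truthful because $r$ is nonnegative, convex in $v$ and nonincreasing in $t$. Any other deviation is a plan to report some $v$ at some $t$ if no reward has arrived. Its ex-ante gain is
\[
\mu_0\Big[z\big(y_t(v)-\Delta_t(v)\big)-\int_t^{t_0}e^{-s}\,\E r_s\,ds\Big]-(1-\mu_0)\Delta_t^L(v)=0.
\]
By lying, the low type gets $\pi_H-R\le\pi_L$. By Fubini's theorem, the high type gets $\pi_L+\int_0^{t_0}z\,\E\Delta_t^L\,dt=\pi_L+\ell\Gamma\le\pi_H$. The buyer's participation constraint is again the last inequality in \eqref{eq:set}.
\end{proof}

\begin{proof}[Nonnegativity of payoffs in \eqref{eq:P}]
Let $\ell\Gamma\le d\le R$ and $\pi_L=\mu_0(S-d)$. Then $\pi_L\ge\mu_0(S-R)\ge0$ and $\pi_H=\pi_L+d\ge\mu_0(S+\Gamma)$. By \eqref{eq:rent} with $q=z(2z-1)$,
\[
S+\Gamma\ge t_0+\int_0^{t_0}z\,\E\big[((1-z)v+z)r_t'\big]\,dt\ge t_0-\int_0^{t_0}z(t_0-t)\,dt\ge0.
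\]
If $w_L<-1$, we take $\pi_L=0$ and $\pi_H=R$, which is nonnegative at an optimum.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
Sufficiency is Theorem \ref{thm:trial}(a). If $\kappa>1$, take $v$ uniform on $[0,2]$. Then $\eta\ge\el>0$ and $\beta>0=\beta^*$, so Theorem \ref{thm:form}(b) rules out trials.

If $w_L<0$, then $\kappa<\mu_0$. Choose $a\in(0,1)$ with $\bar\pi:=\kappa+(1-\kappa)a<\mu_0$. Let $f$ be proportional to $\epsilon$ on $[0,a)$ and to $v^{-2}$ on $[a,\vh]$, with $\vh$ chosen so that the mean is $1$. The virtual value is $v^2/\vh$ on $[a,\vh]$. On $[0,a)$ it is increasing and tends uniformly to $-\infty$ as $\epsilon\to0$. So for small $\epsilon$, $F$ is regular and $v_0=a$ is unique. Moreover $m\to1$ and $\pi_0\to\bar\pi$.

Since $\ell(1-\kappa/\bar\pi)(1-a)=a\ell(1-\bar\pi)/\bar\pi>a$, we can fix $z^*<1-\kappa/\bar\pi$ with $\ell z^*(1-a)>a$. Choose $T$ so that $T+\ln z^*=(1-z^*-\kappa/\pi_0)/z^*>0$. Then $t^*=-\ln z^*<T$, and \eqref{eq:star} fails for small $\epsilon$. Theorem \ref{thm:trial}(c) applies.
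\end{proof}

\subsection{Omitted Proofs for Section \ref{sec:refunds}}

\begin{proof}[Proof of Lemma \ref{lem:exist}]
Take a maximizing sequence with convergent lengths, and extend each schedule by zero to $(0,T]$. By \eqref{eq:rent}, $\Gamma$ is bounded below, and hence so is $R$. So $\int\E r_t\,dt$ is bounded along the sequence. By monotonicity, the schedules are uniformly bounded on each $[\epsilon,T]$. They are also uniformly Lipschitz in $v$. By Helly's theorem, a subsequence converges pointwise, with slopes converging almost everywhere. The limit is a schedule once we set $r_{t_0}=0$.

Along this subsequence $S$ converges. Fatou's lemma near $t=0$, where $2z-1>0$, shows that $R$ is upper and $\Gamma$ lower semicontinuous. So the limit is feasible and optimal. Its length is positive, because by \eqref{eq:sigma} a trial with $0<t_0<T$ and price in $(1,\vh)$ has $\Gamma<0<R$ and $J>0$.

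For fixed $t_0$, the schedules form a convex set on which $J$ and $\sigma$ are affine. Lagrange duality therefore holds, with an attained multiplier, if some schedule has $\sigma>0$. For $t_0<T$, use the trial just mentioned. For $t_0=T$ and $\ell>\beta^*$, use $r_t=\epsilon(k-v)_+\mathbf 1_{t\le\epsilon}$. As $\epsilon\to0$ and $k\downarrow\vl$, we have $\sigma/(\epsilon^2F(k))\to\ell(1-\vl)-\vl>0$.

Finally, let $t_0=T$ and $\ell\le\beta^*$. Then $b_z\ge0$ and $r_t'\le0$, so $\mathcal L\le0$ by \eqref{eq:rent}. The schedule $r=0$ attains this bound with $\sigma=0$, and every $\eta$ is a multiplier.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ends}]
Let $a_z=1+\beta z$, so that $c_z\le a_z$. For any $x$ and any Lipschitz $h\ge0$,
\begin{equation}\label{eq:ends}
\phi_z(h)\ge b_z(x)\,\E h'+a_z\,\E[(v-x)h'-h].
\end{equation}

Let $w\in(1,\vh)$ maximize $(p-1)(1-F(p))=\E[(v-1)u_p'-u_p]$. For $v>w$, replace $r_t(v)$ by $r_t(w)+(T-t_0)(v-w)$. The result is a schedule. The change $h$ is a nonnegative mixture of functions $u_w-u_p$ with $p\ge w$. So \eqref{eq:ends} with $x=1$ gives $\phi_z(h)\ge\E h'\ge0$. Optimality forces $h=0$ for almost every $t$.

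If $\beta>\beta^*$, choose $x>\vl$ and $\epsilon\in(0,t_0)$ with $b_z(x)<0$ for $t\le\epsilon$. Let $w\in(\vl,x)$ maximize $(x-k)F(k)$. For $t\le\epsilon$ and $v<w$, replace $r_t(v)$ by $r_t(w)+(t_0-t)(w-v)$. The result is again a schedule. The change $h$ is a nonnegative mixture of functions $(w-v)_+-(k-v)_+$ with $k\le w$. The last term in \eqref{eq:ends} equals $a_z(x-k)F(k)$ at $(k-v)_+$, so it is nonnegative at $h$. Hence $\phi_z(h)\ge|b_z(x)|\,\E|h'|$, and again $h=0$.
\end{proof}

The next lemma computes the least majorant in the cases needed for Theorem \ref{thm:form}.

\begin{lemma}\label{lem:closed}
Suppose that either (i) $0<\beta\le\beta^*$, or (ii) $F$ is log-concave and $\beta^*<\beta\le\gamma+2\beta^*$. Then \eqref{eq:refund} maximizes $\mathcal L$ for some $p$.
\end{lemma}

\begin{proof}
Put $e_z=b_zf+c_zF$, so that $\phi_z(h)=-c_zh(\vh)+\int_Ve_zh'\,dv$. In case (i), $k_z=\vl$ for all $z$. In case (ii), $c_z\ge0$ for $z\ge\beta^*/\beta$. The function $e_z(v)$ is affine in $z$ and nonnegative at $z=\beta^*/\beta$. If it is negative at some larger $z$, it is therefore decreasing in $z$. It follows that $k_z$ is nondecreasing in $z$, and that for every $z$,
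\[
e_z\le0\ \text{ on }(\vl,k_z),\qquad e_z\ge0\ \text{ on }(k_z,k_1).
\]
Write $h^{[z]}(v)=h(\max\{v,k_z\})$, so that $\phi_z(h^{[z]})=-c_zh(\vh)+\int_{k_z}^{\vh}e_zh'\,dv$.

\emph{Claim.} Let $h\ge0$ be Lipschitz with $(v-p)h'\le0$. If $s<1$ and $\phi_s(h^{[s]})>0$, then $\phi_z(h^{[z]})>0$ for all $z<s$.

Suppose first that $b_s(p)\le0$, which occurs only in case (ii). Let $x\ge p$ be the zero of $b_s$. On $[\vl,x]$, the function $e_s\mathbf 1_{v>k_s}=F\cdot(c_s-|b_s|f/F)_+$ is nondecreasing and at most $c_sF(x)$. Above $x$ it is at least $c_sF(x)$. So for some $\alpha\in[0,c_s]$, it is at most $\alpha$ to the left of $p$ and at least $\alpha$ to the right. Then
\[
\phi_s(h^{[s]})\le-c_sh(\vh)+\alpha\big(h(\vh)-h(\vl)\big)\le0,
\]
contrary to hypothesis.

Hence $b_s(p)>0$, which implies $k_s\le p$ and $b_z(p)>0$ for $z\le s$. With $\tilde h=h^{[s]}$,
\[
\frac{\phi_z(\tilde h)}{b_z(p)}=\E\tilde h'+\frac{1+\beta z}{b_z(p)}\,\E[(v-p)\tilde h']-\frac{c_z}{b_z(p)}\,\E\tilde h.
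\]
The two ratios on the right have $z$-derivatives
\[
\frac{\beta}{b_z(p)^2}\qquad\text{and}\qquad\frac{\beta\,[\,2p+(\beta-\gamma)(p-1)\,]}{b_z(p)^2}.
\]
The bracket increases in $p$ and is nonnegative at $\vl$, because $\beta-\gamma\le2\beta^*$. So the left side is nonincreasing in $z$, and $\phi_z(\tilde h)>0$ for $z<s$. Finally, $\phi_z(h^{[z]})=\phi_z(\tilde h)+\int_{k_z}^{k_s}e_zh'\,dv>0$. This proves the claim.

\emph{The least majorant.} Define
\[
\hat W(t,p)=\sup\Big\{\int_z^1\phi_s(\rho^{[s]})\,ds:\ \rho\in\mathcal K,\ \rho\ge u_p\Big\}.
\]
By Lemma \ref{lem:iron}, $\hat W\le W$. As in that lemma, $\hat W$ is concave in $p$ with slopes in $[0,C(t)]$. Writing $\rho=u_p+h$ gives
\[
\hat W(t,p)-G(t,p)=\int_z^1\big[\phi_s(u_p^{[s]})-\phi_s(u_p)\big]\,ds+\sup_h\int_z^1\phi_s(h^{[s]})\,ds.
\]
The first integrand is nonnegative. Each $h$ satisfies the hypotheses of the claim, and $h=0$ is allowed, so the supremum is nondecreasing in $t$. Thus $\hat W$ is a majorant, and $\hat W=W$.

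Every $\rho\in\mathcal K$ is a nonnegative constant plus a mixture of functions $u_p$. Hence $A(t)=\max_p\int_z^1\phi_s(u_p^{[s]})\,ds$.

At $p=\vl$, every $h$ is nonincreasing. Also $\int_z^1e_s(v)\mathbf 1_{v>k_s}\,ds\ge0$. For $v<k_1$ the integrand is nonnegative. For $v>k_1$ the integral is $(1-z)e_{\bar z}(v)$ with $\bar z=(1+z)/2$. This is nonnegative by the definition of $k_{\bar z}$ if $\beta\bar z>\beta^*$, and because $b_{\bar z},c_{\bar z}\ge0$ otherwise. So the supremum over $h$ is zero, and $B(t)=\int_z^1\phi_s((k_s-v)_+)\,ds$.

By Fubini's theorem, the schedule \eqref{eq:refund} attains the bound in Lemma \ref{lem:iron} when $p$ attains $A(t_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:form}]
The schedule $r$ of the mechanism maximizes $\mathcal L$, so (b) follows from Lemma \ref{lem:ends}.

(a) Let $\bar z=(1+e^{-t_0})/2$ and replace $c_z$ by $c_z-\epsilon(z-\bar z)$. On $[0,t_0]$, Lemmas \ref{lem:iron} and \ref{lem:closed}(i) use only that $c_z$ is affine, that $C\ge0$, and that $c_z/b_z(p)$ is nondecreasing in $z$. These properties survive for small $\epsilon>0$. Indeed $\gamma+\beta z$ is bounded away from zero, and $2p+(\beta-\gamma)(p-1)\ge\vl>0$ on $V$.

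So a time-invariant schedule maximizes the perturbed $\mathcal L$ as well. The perturbation does not change the value of such schedules, so the maximum is unchanged. It follows that $\int_0^{t_0}z(z-\bar z)\,\E r_t\,dt\le0$. Now $z-\bar z$ is strictly decreasing in $t$ with $\int_0^{t_0}z(z-\bar z)\,dt=0$, and $\E r_t$ is nonincreasing. Hence $\E r_t$ is constant on $(0,t_0)$, and therefore so is $r_t$.

Letting $t\to t_0$ shows that its slopes are nonnegative. Since $c_{\bar z}>0$, optimality gives $r_t=\int u_p\,d\nu(p)$, where $\nu$ has mass $T-t_0$ and is supported on the maximizers of $\phi_{\bar z}(u_p)$. Some measure on two of these maximizers has the same mass and the same $\sigma$, so it is also optimal.

(c) If $\beta>\beta^*$, use (b). If $0<\beta\le\beta^*$, note that
\[
\frac{d}{dp}\phi_{\bar z}(u_p)=-f(p)\Big[(1+\beta\bar z-c_{\bar z})\,p+c_{\bar z}\Big(p-\frac{1-F(p)}{f(p)}\Big)-\beta\bar z\Big].
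\]
The bracket is strictly increasing, so the maximizer in (a) is unique and the mechanism is a trial. If $\beta=0$, then $\kappa\le1$ and the Lagrangian is the relaxed objective. Section \ref{sec:proof1} then shows that the mechanism is a trial.

(d) Lemma \ref{lem:closed} applies at all admissible $\eta'$ near $\eta$. The value of $\sigma$ at a maximizer for $\eta'$ is a subgradient of the convex function $\Lambda(t_0,\cdot)$. So it is nonnegative for $\eta'>\eta$ and nonpositive for $\eta'<\eta$. The threshold $k_z$ is continuous in $\eta'$ for almost every $z$. Taking subsequential limits from above gives a maximizer of the form \eqref{eq:refund} at $\eta$ with $\sigma\ge0$. It is optimal if $\eta=\el$. Otherwise limits from below give another with $\sigma\le0$, and a convex combination of the two has $\sigma=0$.
\end{proof}

\subsection{Omitted Proofs for Section \ref{sec:ext}}

\begin{proof}[Proof of Proposition \ref{prop:random}]
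Given a random mechanism, $t_0$ is random. Average $y_t$ and $\Delta_t$ over the lottery, setting both to zero when $t>t_0$. The deviations in the proof of Proposition \ref{prop:set} refer only to cumulative access, so they remain available under any disclosure rule. Hence \eqref{eq:set} holds for the averaged rents, with $\E t_0$ in place of the first term of $S$ and integrals over $[0,T]$.

The averaged rents are nonnegative, convex in $v$ and nonincreasing in $t$. Their slopes lie between $-\E(t_0-t)_+$ and $\E[(T-t_0)\mathbf 1_{t\le t_0}]$. With these bounds, \eqref{eq:verify} gives
\[
\mathcal L\le\E\Big[(T-t_0)A(t_0)+\int_0^{t_0}B\Big].
\]
So the objective is at most $\sup_{t_0}\Lambda(t_0,\eta)$ for every $\eta\ge\el$.

Conversely, take a finite public lottery over schedules, drawn after the seller's report and the first deposit. Define $\Delta^L$ separately for each schedule. The construction in Proposition \ref{prop:set} then needs \eqref{eq:set} only on average. These lotteries form a convex set containing a point with $\sigma>0$, so Lagrange duality gives the formula. For $\kappa\le1$, $\Lambda(\cdot,0)$ is the function \eqref{eq:relaxed}, whose maximum the trials of Theorem \ref{thm:trial}(a) and (b) attain.
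\end{proof}

\end{document}
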